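\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\g}{\gamma}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[An elementary proof of the ASCLT for HAM]
{An elementary proof of the almost sure central limit theorem for the
hyperbolic Anderson model with L\'evy white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
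Balan, Xia, and Zheng ({\it Proc.~Amer.~Math.~Soc.}, 2025) used Malliavin
calculus to prove an almost sure central limit theorem (ASCLT) for the spatial
integrals of the hyperbolic Anderson model (HAM) with L\'evy white noise.
We give a short proof that rests on the finite speed of propagation.
Apart from the existence of the solution, it needs only the It\^o isometry and
the central limit theorem for i.i.d.\ random variables.
It applies to every nonzero pure-jump L\'evy white noise with finite variance,
so both additional moment conditions in the original theorem can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

We consider the hyperbolic Anderson model
\begin{align}\label{SWE}
\begin{cases}
(\partial_t^2-\partial_x^2)u=u\dot L, & t>0,\ x\in\R,\\
u(0,x)=1,\quad \partial_tu(0,x)=0, & x\in\R,
\end{cases}
\end{align}
where $\dot L$ is the pure-jump L\'evy white noise defined in
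Section \ref{SS13}. A time $t_0>0$ is fixed throughout. For $\theta>0$, we set
\begin{align}\label{FK}
F_\theta\coloneqq\int_{-\theta}^{\theta}\big[u(t_0,x)-1\big]\,dx,
\qquad
\s_\theta\coloneqq\sqrt{{\rm Var}(F_\theta)},
\qquad
\wt F_\theta\coloneqq F_\theta/\s_\theta .
\end{align}

\subsection{Central limit theorems for spatial integrals}

Huang, Nualart, and Viitasaari \cite{HNV} proved a central limit theorem (CLT)
for integrals of the form \eqref{FK} in the case of the heat equation with
Gaussian white noise. Their tools were Malliavin calculus and Stein's method.
This approach was carried over to the wave equation in \cite{DNZ}, and to
L\'evy noise by Balan and Zheng \cite{BZ24,BZ26}.

Li and Milesis \cite{LM} recently found a different route. They observed that
the solution of the one-dimensional wave equation at time $t_0$ is
$2t_0$-dependent in space. When the solution has a moment of some order $p>2$,
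they deduce a quantitative CLT from the Berry--Esseen bound of Chen and Shao
\cite{CS}. Finite-range dependence is the starting point of our proof too.

\subsection{Almost sure versions}

The almost sure central limit theorem (ASCLT) recovers the standard Gaussian
law $\g$ from a single trajectory, by logarithmic averaging. For sums of
i.i.d.\ variables, it was proved by Brosamler \cite{Bro} and Schatte
\cite{Sch}, and assuming only a finite variance by Lacey and Philipp
\cite{LP}. Peligrad and Shao \cite{PS} treated weakly dependent sequences.
We use the continuum formulation of \cite{BXZ}.

\begin{definition}\label{def:ASCLT}
Real random variables $\{X_\theta\}_{\theta\ge1}$ satisfy the ASCLT if, for
almost every $\omega$, the path $\theta\mapsto X_\theta(\omega)$ is measurable
and the probability measures
\[
\mu_T^\omega\coloneqq\frac1{\log T}\int_1^T\delta_{X_\theta(\omega)}\,
\frac{d\theta}{\theta}
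\]
converge weakly to $\g$ as $T\to\infty$.
\end{definition}

\subsection{The wave equation driven by L\'evy noise}\label{SS13}

Let $\nu$ be a measure on $\R_0=\R\setminus\{0\}$, put
$m_p\coloneqq\int_{\R_0}|z|^p\,\nu(dz)$, and assume that
\begin{align}\label{m2}
0<m_2<\infty .
\end{align}
(If $m_2=0$, then $u\equiv1$ and $\wt F_\theta$ is undefined.)
Let $N$ be a Poisson random measure on $\R_+\times\R\times\R_0$ with intensity
$ds\,dy\,\nu(dz)$, compensated version $\widehat N$, and completed natural
filtration $\{\mathcal F_t\}_{t\ge0}$. The noise is given by
$L(R)=\int_{R\times\R_0}z\,\widehat N(ds,dy,dz)$ for bounded Borel sets
$R\subset\R_+\times\R$.

For predictable $\Phi\in L^2(\Omega\times\R_+\times\R)$, the It\^o integral
$\int\Phi\,dL$ is centered and linear in $\Phi$. It equals $YL(R)$ when
$\Phi=Y\ind_R$, with $R=(a,b]\times(c,d]$ and $Y\in L^2(\mathcal F_a)$, and it
satisfies the isometry
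\begin{align}\label{iso}
\E\Big[\int\Phi\,dL\int\Psi\,dL\Big]
=m_2\int_0^\infty\!\!\int_\R\E\big[\Phi(s,y)\Psi(s,y)\big]\,dy\,ds .
\end{align}
Let $G_t(x)=\frac12\ind_{\{|x|<t\}}$. By \cite[Theorem 1.1]{BN}, there is a
unique predictable field $u$, with second moments bounded on $[0,T]\times\R$
for every $T$, such that
\begin{align}\label{mild}
u(t,x)=1+\int_0^t\!\int_\R G_{t-s}(x-y)\,u(s,y)\,L(ds,dy).
\end{align}
This field is the solution of \eqref{SWE}.

Balan, Xia, and Zheng \cite[Theorem 1.4]{BXZ} proved that
$\{\wt F_\theta\}_{\theta\ge1}$ satisfies the ASCLT if, in addition,
\begin{align}\label{extra}
m_{1+\alpha}+m_{2+2\alpha}<\infty\quad\text{for some }\alpha\in(0,1].
\end{align}
The shorter of their two proofs, later adapted in \cite{BZ26,BKS}, has two
main inputs. One is the CLT of \cite{BZ24}, which depends on a second-order
Poincar\'e inequality \cite{Tra} and on moment bounds for the first two
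Malliavin derivatives of $u$. (The CLT of \cite{LM} could now be used instead.)
The other is a covariance estimate, obtained from the Clark--Ocone formula and
the bound on the first Malliavin derivative.

We replace each input by a few lines of $L^2$ computation, with the same idea
in both cases: removing a small part of the domain of integration produces
exact independence. This proves the theorem of \cite{BXZ} without condition
\eqref{extra}.

\begin{theorem}\label{main}
Assume \eqref{m2}. Then $\{\wt F_\theta\}_{\theta\ge1}$ satisfies the
{\rm ASCLT}.
\end{theorem}

Besides the facts recalled in \eqref{iso} and \eqref{mild}, the only result we
quote in the proof is the classical CLT for i.i.d.\ variables with finite
variance. Section \ref{S2} derives two properties of the solution, and
Section \ref{S3} deduces Theorem \ref{main} from them. A standard subsequence
argument is written out in Appendix \ref{APP}.

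\section{Preliminaries}\label{S2}

\subsection{Notation}

We write $\|\cdot\|_2$ for the norm of $L^2(\Omega)$, and $x_+=\max\{x,0\}$.
The letters $A$ and $B$ denote finite unions of bounded intervals. Put
\[
v(x)\coloneqq u(t_0,x)-1
\qquad\text{and}\qquad
F(A)\coloneqq\int_Av(x)\,dx,
\]
so that $F_\theta=F([-\theta,\theta])$. By \eqref{mild}, $u$ has mean one.
Hence $v(x)$ and $F(A)$ are centered, and there is a constant $K$ such that
\begin{align}\label{K}
1\le\E\big[u(s,y)^2\big]\le K\qquad\text{for all }(s,y)\in[0,t_0]\times\R .
\end{align}
The field $v$ is jointly measurable, so by \eqref{K} and Fubini's theorem its
paths are almost surely locally integrable. In particular,
$\theta\mapsto F_\theta$ is almost surely continuous.

\subsection{Preliminary results}

The two propositions below are essentially known; see
\cite[Theorem 1.1]{BZ24} for the stationarity and the order of the variance,
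and \cite[Section 3]{LM} for the independence and a similar variance
computation. We prove them directly from \eqref{mild}. The idea of reading
independence off the supports of the chaos kernels appears, for
time-independent noise, in \cite[Lemma 3.2]{LM}.

\begin{proposition}\label{prop:local}
{\rm(i)} The field $v$ is strictly stationary, and the law of $F(A+h)$ does
not depend on $h\in\R$.

{\rm(ii)} If $A_1,\dots,A_n$ are at mutual distance at least $2t_0$, then
$F(A_1),\dots,F(A_n)$ are independent.
\end{proposition}

\begin{proof}
Let $u_0\equiv1$, and let $u_{n+1}$ be (a predictable version of) the right
side of \eqref{mild} with $u_n$ in place of $u$. Since
$\int_\R G_t(x)^2dx=t/2$, the isometry \eqref{iso} and induction give
\[
\|u(t,x)-u_n(t,x)\|_2^2\le K\,\frac{(m_2t_0t/2)^n}{n!},
\qquad t\le t_0,\ x\in\R .
\]
Unwinding the recursion, we obtain the usual chaos expansion
\begin{align}\label{chaos}
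v(x)=\sum_{k\ge1}J_k(g_{k,x}),
\qquad
g_{k,x}\coloneqq G_{t_0-s_k}(x-y_k)\prod_{j=1}^{k-1}G_{s_{j+1}-s_j}(y_{j+1}-y_j),
\end{align}
which converges in $L^2(\Omega)$ uniformly in $x$. Here $J_k$ is the iterated
It\^o integral over
\[
\Delta_k\coloneqq\{(s_1,y_1,\dots,s_k,y_k)\in\R^{2k}:0<s_1<\dots<s_k<t_0\}.
\]
By \eqref{iso}, $J_k$ is a bounded linear map from $L^2(\Delta_k)$ to
$L^2(\Omega)$. It sends the indicator of a product of rectangles
$R_1\times\dots\times R_k\subset\Delta_k$ to $L(R_1)\cdots L(R_k)$.

The kernel $g_{k,x}$ is obtained from $g_{k,0}$ by translating every space
variable by $x$. By the triangle inequality, $g_{k,0}$ vanishes outside the
open set $\Delta_k\cap\{\max_j|y_j|<t_0\}$, so it is an $L^2$-limit of linear
combinations of indicators of boxes contained in that set. Truncating
\eqref{chaos}, we therefore find, for each $\eps>0$, a polynomial $P$ and
rectangles $R_1,\dots,R_d\subset(0,t_0)\times(-t_0,t_0)$ such that
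\begin{align}\label{poly}
\sup_{x\in\R}\Big\|v(x)-P\Big(L\big(R_1+(0,x)\big),\dots,
L\big(R_d+(0,x)\big)\Big)\Big\|_2\le\eps .
\end{align}
The law of $L$ is invariant under spatial translations, so \eqref{poly} shows
that $v$ is strictly stationary. It also shows that, for $x\in A$, the
variable $v(x)$ is measurable with respect to the completed $\s$-algebra
$\mathcal G_A$ generated by the restriction of $N$ to the region
$\{(s,y,z):{\rm dist}(y,A)<t_0\}$.

By \eqref{iso}, \eqref{mild}, and \eqref{K}, we have
$\|v(x)-v(x')\|_2^2\le\frac12m_2Kt_0|x-x'|$. Thus $F(A)$ is the
$L^2(\Omega)$-limit of its Riemann sums. This gives (i), and shows that $F(A)$
is $\mathcal G_A$-measurable. In (ii), the regions that define
$\mathcal G_{A_1},\dots,\mathcal G_{A_n}$ are disjoint, so these
$\s$-algebras are independent.
\end{proof}

\begin{proposition}\label{prop:var}
{\rm(i)} $\E[F(A)F(B)]\ge0$ for all $A$ and $B$.

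{\rm(ii)} The function $\theta\mapsto\s_\theta^2/(2\theta)$ is positive and
continuous, and it increases to a finite limit $\kappa$ as $\theta\to\infty$.
In particular,
\begin{align}\label{var}
\s_1^2\,\theta\le\s_\theta^2\le2\kappa\theta\qquad\text{for }\theta\ge1 .
\end{align}
\end{proposition}

\begin{proof}
By stationarity and \eqref{iso}, $\E[v(x)v(x')]=\rho(x-x')$, where
\[
\rho(x)=m_2\int_0^{t_0}\!\!\int_\R
G_{t_0-s}(x-y)\,G_{t_0-s}(y)\,\E\big[u(s,y)^2\big]\,dy\,ds .
\]
In view of \eqref{K}, $\rho$ is bounded, positive on $(-2t_0,2t_0)$, and zero
elsewhere. Part (i) follows from
$\E[F(A)F(B)]=\int_A\int_B\rho(x-x')\,dx'dx$. Taking $A=B=[-\theta,\theta]$ in
this identity gives
\[
\frac{\s_\theta^2}{2\theta}
=\int_\R\Big(1-\frac{|x|}{2\theta}\Big)_+\rho(x)\,dx,
\]
which proves (ii) with $\kappa=\int_\R\rho(x)\,dx$.
\end{proof}

\section{Proof of Theorem \ref{main} via finite speed of propagation}\label{S3}

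The path $\theta\mapsto\wt F_\theta$ is almost surely continuous, hence
measurable. Fix a $1$-Lipschitz function $f:\R\to[-1,1]$.

\medskip
\noindent\textbf{Step (i): the mean.}
We first show that
\begin{align}\label{CLT}
\lim_{\theta\to\infty}\E\big[f(\wt F_\theta)\big]=\int_\R f\,d\g .
\end{align}
Fix $a>0$. For $\theta\ge a+t_0$, let $n=\lfloor\theta/(a+t_0)\rfloor$. Choose
$n$ subintervals of $[-\theta,\theta]$ of length $2a$, separated by gaps of
length $2t_0$, and call their union $B$. By Proposition \ref{prop:local},
$F(B)$ is a sum of $n$ independent copies of $F_a$. By the classical CLT,
$Z_\theta\coloneqq F(B)/(\s_a\sqrt n)$ converges in law to $\g$ as
$\theta\to\infty$.

Proposition \ref{prop:var}-(i), applied to $[-\theta,\theta]\setminus B$ and
$B$, gives $\E[F_\theta F(B)]\ge\E[F(B)^2]=n\s_a^2$. Hence
\[
\|\wt F_\theta-Z_\theta\|_2^2
=2-2\,\E\big[\wt F_\theta Z_\theta\big]
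\le2-\frac{2\s_a\sqrt n}{\s_\theta}.
\]
Since $f$ is $1$-Lipschitz and $\s_\theta^2/n\to2\kappa(a+t_0)$, it follows
that
\[
\limsup_{\theta\to\infty}
\Big|\E\big[f(\wt F_\theta)\big]-\int_\R f\,d\g\Big|^2
\le2-\frac{2\s_a}{\sqrt{2\kappa(a+t_0)}} .
\]
The right side tends to $0$ as $a\to\infty$, because $\s_a^2/(2a)\to\kappa$.
This proves \eqref{CLT}.

\medskip
\noindent\textbf{Step (ii): the covariance.}
Let $H_\theta\coloneqq f(\wt F_\theta)-\E[f(\wt F_\theta)]$, so that
$|H_\theta|\le2$ and $\|H_\theta\|_2\le1$. For $1\le\theta\le w$, put
$r=\min\{\theta+2t_0,w\}$. The variable $F_w-F_r$ is either zero or the
integral of $v$ over $\{\theta+2t_0<|x|\le w\}$. By
Proposition \ref{prop:local}-(ii), it is independent of the centered variable
$H_\theta$. The Cauchy--Schwarz inequality and \eqref{var} now give
\begin{align}\label{cov}
\big|\E[H_\theta H_w]\big|
=\bigg|\E\Big[H_\theta\Big(f\Big(\frac{F_w}{\s_w}\Big)
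-f\Big(\frac{F_w-F_r}{\s_w}\Big)\Big)\Big]\bigg|
\le\frac{\s_r}{\s_w}
\le C\sqrt{\frac\theta w},
\end{align}
with $C=\sqrt{2\kappa(1+2t_0)}/\s_1$.

\medskip
\noindent\textbf{Step (iii): conclusion.}
By \eqref{cov} and Lemma \ref{lem:log} below, the logarithmic averages of
$H_\theta$ tend to $0$ almost surely. By \eqref{CLT}, those of
$\E[f(\wt F_\theta)]$ tend to $\int f\,d\g$. Therefore
\begin{align}\label{final}
\frac1{\log T}\int_1^Tf(\wt F_\theta)\,\frac{d\theta}\theta
\xrightarrow[T\to\infty]{\rm a.s.}\int_\R f\,d\g .
\end{align}
Outside a single null set, \eqref{final} holds for all the functions
$f_{p,q}(x)=\min\{(q-x)_+,\,q-p\}$ with rational $p<q\le p+1$. Since
$\ind_{(-\infty,p]}\le f_{p,q}/(q-p)\le\ind_{(-\infty,q]}$, the distribution
function of $\mu_T^\omega$ (with $X_\theta=\wt F_\theta$) then converges
pointwise to that of $\g$. This proves Theorem \ref{main}. \qed

\begin{lemma}\label{lem:log}
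Let $\{H_\theta\}_{\theta\ge1}$ be a process with almost surely continuous
paths. Suppose that $|H_\theta|\le2$ and
$|\E[H_\theta H_w]|\le C\sqrt{\theta/w}$ for $1\le\theta\le w$. Then
\[
M_T\coloneqq\frac1{\log T}\int_1^TH_\theta\,\frac{d\theta}\theta
\xrightarrow[T\to\infty]{\rm a.s.}0 .
\]
\end{lemma}

The proof is in Appendix \ref{APP}.

\begin{remark}
The probabilistic devices used above are classical. Step (i) is Bernstein's
blocking method \cite{Ber}, as used for $m$-dependent sequences in
\cite{HR,Dia}; here the positivity of the covariance makes a separate estimate
for the gaps unnecessary. Step (ii) adapts the argument of Lacey and Philipp
\cite{LP}, who discard the initial segment of a random walk. The reduction of
the ASCLT to \eqref{CLT} and \eqref{cov} also goes back to \cite{LP}. It is
the reduction used in \cite[Section 3.1]{BXZ}, and Lemma \ref{lem:log} is a
version of Lemma 3.1 there. Our contribution is to show that these devices
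suffice for \eqref{SWE}, under \eqref{m2} alone.
\end{remark}

\begin{remark}
Step (i) gives no rate of convergence. The ASCLT does not need one, and this is
why \eqref{extra}, which comes from the quantitative CLT of \cite{BZ24}, can be
dropped. On the other hand, our proof relies on exact independence at a finite
distance. As it stands, it does not apply to the heat equation or to noises
with long-range spatial correlation, for which Malliavin calculus has been used
in \cite{XZ,BKS}.
\end{remark}

\appendix

\section{Proof of Lemma \ref{lem:log}}\label{APP}

By Fubini's theorem and the covariance bound,
\[
\E\big[M_T^2\big]
\le\frac{2C}{(\log T)^2}\int_1^T\!\!\int_\theta^\infty
\theta^{-1/2}w^{-3/2}\,dw\,d\theta
=\frac{4C}{\log T}.
\]
With $T_k=e^{k^2}$, we get $\E\sum_{k\ge1}M_{T_k}^2<\infty$, so $M_{T_k}\to0$
almost surely. For $T_k\le T<T_{k+1}$, the bound $|H_\theta|\le2$ gives
\[
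|M_T|\le|M_{T_k}|+\frac{2(\log T_{k+1}-\log T_k)}{\log T_k}
=|M_{T_k}|+\frac{4k+2}{k^2}.
\]
Hence $M_T\to0$ almost surely. \qed

\end{document}
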